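\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fluctuations of edge-isoperimetric sets in $\Z^d$]{Maximal fluctuations of edge-isoperimetric sets in $\Z^d$: a short proof of the sharp scaling law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mainini and Schmidt that an $n$-point edge-isoperimetric set in $\Z^d$ differs from a cube in $O(n^{(d-1+2^{1-d})/d})$ points, and that this exponent is optimal. The upper bound follows from a single exchange of rows among the smallest sections of a minimizer, with no reduction to a normal form. The only external result used is the classical nested family of solutions of the edge-isoperimetric problem.
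\end{abstract}

\maketitle

\section{Introduction}

The \emph{edge perimeter} of a finite set $C\subset\Z^d$ is the cardinality of
\[
\Theta_d(C):=\{(x,y)\in C\times(\Z^d\setminus C):|x-y|=1\}.
\]
We write $EIP^d(n)$ for the least edge perimeter of a set with $n$ points, and call $C$ a \emph{minimizer} if $\#\Theta_d(C)=EIP^d(\#C)$. Equivalently, $C$ has as many nearest-neighbor bonds as its cardinality allows. Minimizers are thus the ground states of the simplest lattice model of a crystal.

One minimizer for each $n$ is known from the work of Bollob\'as and Leader \cite{BL} and of Ahlswede and Bezrukov \cite{AB}; see also \cite{AL,Harper}. In general there are many others, and one asks how far they can be from the Wulff shape
\[
W_n:=\{1,\dots,\lfloor n^{1/d}\rfloor\}^d .
\]
For $d=1$ every minimizer is a translate of $W_n$. For $d\ge2$ the answer was found by Mainini and Schmidt \cite[Theorem 1.1]{MS}, and our purpose is to give a simpler proof of it.

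\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\alpha_d:=(d-1+2^{1-d})/d$. There are constants $K_d\ge\kappa_d\ge1$, depending only on $d$, with the following properties.
\begin{itemize}
\item[(i)] Every minimizer $C\subset\Z^d$ with $n\ge1$ points satisfies
\[
\min_{a\in\Z^d}\#\big((C-a)\triangle W_n\big)\le K_d\,n^{\alpha_d}.
\]
For each $\eps>0$, the constant $K_d$ may be replaced by $\kappa_d+\eps$ when $n$ is large enough.
\item[(ii)] For each $\eps>0$ there are infinitely many $n$ for which some minimizer $C$ with $n$ points satisfies
\[
\min_{a\in\Z^d}\#\big((C-a)\triangle W_n\big)\ge(\kappa_d-\eps)\,n^{\alpha_d}.
\]
\end{itemize}
\end{theorem}

The statement printed in \cite{MS} uses one letter for $K_d$ and $\kappa_d$. Its proof gives the version above, in which the two parts share their constant asymptotically, as they do in \cite{MPSS}. The distinction is necessary: we show in Appendix \ref{app} that for $d\ge40$ no single constant works both in (ii) and, for all $n$, in (i).

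Fluctuations of order $n^{3/4}$ were first established for the triangular lattice \cite{Schmidt,DPS}, and then for the square and hexagonal lattices \cite{MPS,DPS2} and for $\Z^3$ \cite{MPSS}. Quantitative isoperimetric inequalities \cite{CL,EFKY} give upper bounds in $\Z^d$ for every $d$, but their exponent is optimal only for $d=2$. The proofs in \cite{MPSS,MS} first transform an arbitrary minimizer into a box with two incomplete faces. In \cite{MS} this is the main difficulty, and it takes a detailed description of the special solutions, a theory of their defects, and an algorithm with several cases.

We avoid this transformation. Suppose that a minimizer exceeds the length $n^{1/d}$ by a large multiple of $p$ in some direction. Remove its $p+1$ smallest sections and replace the rest by a special solution. By counting alone, the new set has a face on which each removed section fits with $p$ rows to spare. So the smallest of these sections can give $p$ rows to each of the others at no cost. What remains of it is a minimizer in dimension $d-1$ with one side too short by $p^2$, and induction bounds $p^2$.

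Several ingredients come from earlier work. The idea of taking about $p^2$ rows from one face, which accounts for the halving of the exponent with each dimension, is due to \cite{MPSS,MS}, where it is applied to the normal form. Lemma \ref{lem:part} is a numerical version of the standard rearrangement of sections, cf.\ \cite[Proposition 3.2]{MS}, and inequalities like those of Corollary \ref{cor} appear in \cite{AL}. The lower bound is the construction of \cite[Section 3]{MS}, written as a computation. What is new is the argument of Section \ref{upper}, which applies directly to every minimizer. Apart from Theorem \ref{thm:AB}, which is also the starting point of \cite{MS}, everything we use is proved below.

\subsection*{Plan of the paper}
Section \ref{daisies} recalls the special solutions and derives two inequalities, for removing and for adding sections. Section \ref{lower} contains the lower bound. Section \ref{upper} contains the upper bound and ends with the proof of Theorem \ref{thm:main}. The appendix compares the two constants and is not needed for the theorem.

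\section{Daisies}\label{daisies}

Let $[\ell]:=\{1,\dots,\ell\}$. We halve all perimeters and write
\[
P(C):=\tfrac12\#\Theta_d(C),\qquad E_d(n):=\tfrac12EIP^d(n),\qquad E_d(0)=0 .
\]
Thus $P([b_1]\times\dots\times[b_d])=\sum_i\prod_{j\ne i}b_j$, and $E_1(n)=1$ for $n\ge1$.

Let $d\ge2$ and fix a coordinate direction $i$. The \emph{sections} $S_t=\{x\in C:x_i=t\}$, $t\in\Z$, are regarded as subsets of $\Z^{d-1}$, and their perimeters are computed there. The number of nonempty sections is the \emph{width} of $C$ in direction $i$. Sorting the boundary edges by direction gives
\begin{equation}\label{slice}
P(C)=\sum_tP(S_t)+\frac12\sum_t\#(S_t\triangle S_{t+1}).
\end{equation}
We call $C\subset\N^d$ a \emph{stack} if its sections in the last direction satisfy $S_1\supseteq S_2\supseteq\cdots$. For a stack, \eqref{slice} becomes
\begin{equation}\label{stack}
P(C)=\#S_1+\sum_tP(S_t).
\end{equation}

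\begin{definition}[Daisy]
Order the points $x\in\N^d$ by increasing weight $\sum_{i=1}^d2^{dx_i+i}$. The \emph{daisy} $D_d(n)$ consists of the first $n$ points.
\end{definition}

In words, two points are compared first by their largest entry, and then by the positions at which it occurs, read from the right. In case of a tie these entries are deleted and the comparison is repeated. This is the order of \cite{AB}, see \cite[Definition 2.1]{MS}, written as a colexicographic order in the manner of \cite{FFK}.

\begin{theorem}[Special solutions, see \cite{AB}]\label{thm:AB}
For all $d,n\in\N$, the daisy $D_d(n)$ is a minimizer.
\end{theorem}

The following facts are immediate from the weights. Daisies increase with $n$, they are stacks, and $D_d(\ell^d)=[\ell]^d$. Within $[\ell]^d$ the points with $x_d=\ell$ come last, in the order of $\N^{d-1}$. By \eqref{stack}, the last fact gives
\begin{equation}\label{top}
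E_d\big((\ell-1)\ell^{d-1}+r\big)=P\big([\ell]^{d-1}\times[\ell-1]\big)+E_{d-1}(r)
\qquad(d,\ell\ge2,\ 0\le r\le\ell^{d-1}).
\end{equation}

\begin{lemma}[Sections]\label{lem:part}
For $d\ge2$ and $n\ge1$,
\begin{equation}\label{part}
E_d(n)=\min\Big\{\max_tm_t+\sum_tE_{d-1}(m_t)\Big\},
\end{equation}
where the minimum is over all partitions $n=\sum_tm_t$. In any direction, the sizes of the sections of a minimizer attain this minimum. They form a unimodal sequence, and of two consecutive sections one contains the other.
\end{lemma}

\begin{proof}
If a set has sections $S_t$ of sizes $m_t$, then $P(S_t)\ge E_{d-1}(m_t)$ and
\[
\sum_t\#(S_t\triangle S_{t+1})\ge\sum_t|m_t-m_{t+1}|\ge2\max_tm_t .
\]
So \eqref{slice} gives ``$\ge$'' in \eqref{part}. For ``$\le$'', stack the daisies $D_{d-1}(m_t)$ in decreasing order and use \eqref{stack}. For a minimizer all these inequalities must be equalities, which gives the remaining assertions.
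\end{proof}

In particular, the nonempty sections of a minimizer are consecutive, so its widths are the sides of the smallest box containing it.

\begin{corollary}[Removing and adding sections]\label{cor}
Let $d\ge2$ and $n\ge1$, and let $r_1,\dots,r_N\ge0$ be integers with sum $r$.
\begin{itemize}
\item[(a)] If the $r_j$ are the sizes of $N$ parallel sections of a minimizer with $n$ points, then
\[
E_d(n)\ge E_d(n-r)+\sum_jE_{d-1}(r_j).
\]
\item[(b)] If $D_d(n)$ has a section with at least $\max_jr_j$ points, then
\[
E_d(n+r)\le E_d(n)+\sum_jE_{d-1}(r_j).
\]
This is the case if $n\ge L^d$ and $\max_jr_j\le L^{d-1}$ for some $L\in\N$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), delete the parts $r_j$ from the optimal partition given by the minimizer. In (b), append them to the optimal partition given by $D_d(n)$. Neither operation increases the largest part, so \eqref{part} gives both inequalities. Finally, $n\ge L^d$ implies $D_d(n)\supseteq[L]^d$.
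\end{proof}

\section{Lower bound}\label{lower}

\begin{lemma}\label{lem:lb}
Let $d,\ell,p\in\N$ with $p^{2^{d-1}}<\ell$. Then $B_d(p):=[\ell-p]\times[\ell]^{d-1}$ is a minimizer. If $d\ge2$, so is $M:=B_{d-1}(p)\times[\ell+p]$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Let $d\ge2$. From the formula $P(B_d(p))=d\ell^{d-1}-(d-1)p\ell^{d-2}$ and its analogue for $M$ we get
\begin{align*}
\#M&=\ell^d-p^2\ell^{d-2}=(\ell-1)\ell^{d-1}+\#B_{d-1}(p^2),\\
P(M)&=d\ell^{d-1}-(d-2)p^2\ell^{d-3}=P(B_d(1))+P(B_{d-1}(p^2)).
\end{align*}
By induction $B_{d-1}(p^2)$ is a minimizer. Hence \eqref{top} shows that $M$ is a minimizer.

Now let $m:=\#B_{d-1}(p)$, so that $\#B_d(p)=\ell m$. The daisy $D_d(\ell m)$ lies in $[\ell]^d$, so it has a section with at least $m$ points. By \eqref{stack} and Corollary \ref{cor}(b),
\[
P(B_d(p))+p\,P(B_{d-1}(p))=P(M)=E_d(\ell m+pm)\le E_d(\ell m)+p\,E_{d-1}(m).
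\]
Since $P(B_{d-1}(p))\ge E_{d-1}(m)$, it follows that $P(B_d(p))\le E_d(\ell m)$.
\end{proof}

\section{Upper bound}\label{upper}

We begin with the exchange of rows. If several daisies cannot lower their total perimeter by trading points, then the smallest one remains a minimizer after giving away its top rows.

\begin{lemma}[Exchange]\label{lem:ex}
Let $k\ge2$. Let $m_0,\dots,m_N$ be positive integers, of which $m_0$ is the smallest, and set $s:=\lceil m_0^{1/k}\rceil$. Let $q_1,\dots,q_N\ge0$ be integers with sum $Q\ge1$. Suppose that
\begin{equation}\label{opt}
\sum_{i=0}^NE_k(m_i)\le\sum_{i=0}^NE_k(m_i')
\end{equation}
whenever the integers $m_i'\ge0$ have the same sum as the $m_i$ and satisfy $m_i\le m_i'\le m_i+q_is^{k-1}$ for $1\le i\le N$. Then $Q<s$, and there is a minimizer $B\subset\Z^k$ with
\[
[s-1]^{k-1}\times[s-Q]\subseteq B\subseteq[s]^{k-1}\times[s-Q].
\]
\end{lemma}

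\begin{proof}
The daisy $D:=D_k(m_0)$ lies between $[s-1]^k$ and $[s]^k$. Let $B:=\{x\in D:x_k\le s-Q\}$, and let $r_1,\dots,r_Q\le s^{k-1}$ be the sizes of the (possibly empty) sections of $D$ at the heights $s-Q+1,\dots,s$. By \eqref{stack},
\begin{equation}\label{cut}
E_k(m_0)=P(D)\ge P(B)+\sum_jE_{k-1}(r_j),
\end{equation}
and the inequality is strict if $B=\emptyset$.

Set $m_0':=\#B$. Distribute the numbers $r_j$ among $m_1,\dots,m_N$, adding $q_i$ of them to $m_i$, and call the results $m_i'$. Since $D_k(m_i)\supseteq D$, Corollary \ref{cor}(b) gives
\[
\sum_{i=1}^NE_k(m_i')\le\sum_{i=1}^NE_k(m_i)+\sum_jE_{k-1}(r_j).
\]
Together with \eqref{opt} this yields $E_k(m_0)\le E_k(\#B)+\sum_jE_{k-1}(r_j)$. Comparing with \eqref{cut}, we see that $B$ is a nonempty minimizer. In particular $Q<s$.
\end{proof}

From now on, for a minimizer in $\Z^d$ with $n\ge1$ points we write
\[
\lambda:=n^{1/d},\qquad h:=\lambda^{2^{1-d}},\qquad\text{so that}\quad h\lambda^{d-1}=n^{\alpha_d}.
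\]
The symbols $O$ and $o$ refer to $n\to\infty$ with $d$ fixed, and are uniform over all minimizers.

\begin{proposition}[Widths]\label{prop:width}
For each $d\ge2$ there is a constant $A_d>0$ such that every width $w$ of a minimizer in $\Z^d$ satisfies $w\le\lambda+A_dh$.
\end{proposition}

\begin{proof}
For $d=2$, Lemma \ref{lem:part} gives $w+\lambda^2/w\le E_2(n)\le2\lceil\lambda\rceil$. Hence
\begin{equation}\label{plane}
(w-\lambda)^2\le2w\le8\lambda,
\end{equation}
and we may take $A_2=3$.

Let $d\ge3$ and assume the claim in dimension $k:=d-1$. Set $\ell:=\lfloor\lambda\rfloor$, and let $p$ be the least positive integer with
\begin{equation}\label{defp}
p^2>k(A_k+1)h^2.
\end{equation}
Then $p\to\infty$ and $p=O(h)=o(\ell)$. As $w\le n$, it suffices to prove that $w<\ell+2dp$ for large $n$. Suppose that $w\ge\ell+2dp$.

Let $m_0\le\dots\le m_p$ be the sizes of the $p+1$ smallest nonempty sections in the direction concerned, and let $n':=n-\sum_im_i$. At least $w-p$ sections have $m_p$ or more points, and $n=\ell^d+O(\ell^{d-1})$. So for large $n$,
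\begin{gather*}
m_p\le\frac{n}{\ell+(2d-1)p}=\ell^k-\big(2d-1+o(1)\big)p\,\ell^{k-1}\le(\ell-2p)^k,\\
n'\ge\ell^d-(p+1)\ell^{d-1}\ge(\ell-p)^d.
\end{gather*}
If integers $0\le m_i'\le(\ell-p)^k$ have the same sum as the $m_i$, the two parts of Corollary \ref{cor} therefore give
\[
E_d(n')+\sum_iE_k(m_i)\le E_d(n)\le E_d(n')+\sum_iE_k(m_i').
\]
Moreover $s:=\lceil m_0^{1/k}\rceil\le\ell-2p$, so that $m_i+ps^{k-1}\le(\ell-p)^k$. Thus Lemma \ref{lem:ex} applies with $N=q_1=\dots=q_N=p$ and $Q=p^2$.

The resulting minimizer $B\subset\Z^k$ has width at least $s-1$ in the first direction. By the inequality of arithmetic and geometric means, $\#B\le s^{k-1}(s-p^2)\le(s-p^2/k)^k$. The induction hypothesis now gives
\[
s-1\le s-\frac{p^2}{k}+A_k\,s^{2^{1-k}}\le s-\frac{p^2}{k}+A_kh^2,
\]
which contradicts \eqref{defp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta(n)$ be the largest value of $\min_a\#((C-a)\triangle W_n)$ over the minimizers $C$ with $n$ points, and set
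\[
K_d:=\sup_nn^{-\alpha_d}\Delta(n),\qquad\kappa_d:=\limsup_{n\to\infty}n^{-\alpha_d}\Delta(n).
\]
We have to show that $K_d<\infty$ and $\kappa_d\ge1$.

(i) By Proposition \ref{prop:width}, a translate $C-a$ of any minimizer lies in the cube $[b]^d$ with $b:=\lfloor\lambda+A_dh\rfloor$. So does $W_n$. Hence
\[
\#\big((C-a)\triangle W_n\big)\le(b^d-n)+(b^d-\lfloor\lambda\rfloor^d)=O(h\lambda^{d-1})=O(n^{\alpha_d}).
\]

(ii) Take the minimizer $M$ of Lemma \ref{lem:lb} with $\ell=p^{2^{d-1}}+1$, and let $p\to\infty$. It has $n=\ell^d-p^2\ell^{d-2}<\ell^d$ points, so every translate of $W_n$ misses at least $p$ of its $\ell+p$ sections in the last direction. Therefore $\Delta(n)\ge p(\ell-p)\ell^{d-2}=(1+o(1))\,n^{\alpha_d}$.
\end{proof}

\appendix
\section{The two constants}\label{app}

The constants $K_d$ and $\kappa_d$ just defined are the best possible in Theorem \ref{thm:main}. In high dimension they differ, because rounding $n^{1/d}$ down in $W_n$ is costly for small $n$.

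\begin{proposition}
We have $\kappa_d<6\sqrt d$ for $d\ge2$, and $K_d\ge d-1>\kappa_d$ for $d\ge40$.
\end{proposition}

\begin{proof}
For $d\ge40$ take $\ell=d^2$ and $n=\ell^d-1$. Then
\[
\Delta(n)\ge n-(\ell-1)^d\ge d\ell^{d-1}-\tbinom d2\ell^{d-2}-1\ge(d-\tfrac12)\ell^{d-1},
\qquad n^{\alpha_d}\le d^{\,2^{2-d}}\ell^{d-1}.
\]
Hence $K_d\ge d-1>6\sqrt d$.

It remains to bound $\kappa_d$. For a minimizer $C$ with widths $w_1,\dots,w_d$, set
\[
u(C):=\max_iw_i-\lambda,\qquad V(C):=\sum_i(w_i-\lambda)^2 .
\]
Since $n\le\prod_iw_i$, we have $\sum_i(w_i-\lambda)\ge0$. Hence $|w_i-\lambda|\le d\,u(C)$, and $u(C)=O(h)$ by Proposition \ref{prop:width}. We claim that
\begin{equation}\label{var}
V(C)\le(8+o(1))h^2 .
\end{equation}
This suffices: if $C$ is translated into $\prod_i[w_i]$, then $\#W_n\le\#C$ and the Cauchy--Schwarz inequality give
\[
\#(C\triangle W_n)\le2\#(C\setminus W_n)\le(2+o(1))\lambda^{d-1}\sum_i(|w_i-\lambda|+1)\le\big(2\sqrt{8d}+o(1)\big)n^{\alpha_d}.
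\]
For $d=2$, \eqref{var} follows from the first inequality in \eqref{plane}. Let $d\ge3$ be given, assume \eqref{var} in dimension $k=d-1$, and let $n$ be large.

\emph{Step 1: removing sections.} We construct minimizers $C=C_0\supset C_1\supset\dots\supset C_T$ with $n_t=\lambda_t^d$ points and $u_t:=u(C_t)$. We stop at the first $T$ for which $u_T\le h^{3/4}$ or $T\ge h^{3/2}$. For $t<T$, we obtain $C_{t+1}$ from $C_t$ by deleting a smallest nonempty section, of size $m_t$, in a direction of largest width. By Lemma \ref{lem:part} this section can be chosen outermost and contained in its neighbor. Then that width drops by one, the others are unchanged, and \eqref{slice} gives
\begin{equation}\label{peel}
P(C_t)\ge P(C_{t+1})+E_k(m_t).
\end{equation}
We have $m_t\le n_t/(\lambda_t+u_t)\le\lambda^k$ and $t=o(\lambda)$, so $\lambda_t=(1+o(1))\lambda$. Also $h^{3/4}<u_t=O(h)$. With $L_t:=\lfloor\lambda_t\rfloor-1$ it follows that
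\begin{equation}\label{room}
L_t^d\le n_t-2\lambda^k,\qquad q_t:=\Big\lfloor\frac{L_t^k-m_t}{\lambda^{k-1}}\Big\rfloor\ge(1-o(1))u_t .
\end{equation}
In particular, Corollary \ref{cor}(b) gives $E_d(n_t)\le E_d(n_{t+1})+E_k(m_t)$. By \eqref{peel}, $C_{t+1}$ is again a minimizer.

Each step lowers $\lambda_t$ by some $\eta>0$ and lowers a largest width by one. By convexity of the square, with $w_i$ now denoting the widths of $C_t$,
\[
V(C_{t+1})\ge V(C_t)+2\eta\sum_i(w_i-\lambda_t)-2u_t\ge V(C_t)-2u_t .
\]
If $u_T\le h^{3/4}$, then $V(C_T)=o(h^2)$. Otherwise $\sum_{t<T}u_t\ge h^{9/4}$, while $V(C)=O(h^2)$. In both cases
\begin{equation}\label{sumu}
V(C)\le2\sum_{t<T}u_t+o(h^2).
\end{equation}

\emph{Step 2: exchanging rows.} By \eqref{sumu} we may assume $T\ge2$. Let $m_\tau$ be the smallest of the $m_t$. We check the hypothesis of Lemma \ref{lem:ex}, with $m_\tau$ in the role of $m_0$ and $Q=\sum_{t\ne\tau}q_t$. Here $s\le L_\tau\le\lambda$, so any numbers $m_t'$ as in that lemma satisfy $m_t'\le L_t^k$. Starting from $n_T$, add $m_{T-1}',\dots,m_0'$ in this order. Just before $m_t'$ is added, the total is at least $n_{t+1}-m_\tau\ge L_t^d$, by \eqref{room}. Thus \eqref{peel} and Corollary \ref{cor}(b) give
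\[
E_d(n_T)+\sum_tE_k(m_t)\le E_d(n)\le E_d(n_T)+\sum_tE_k(m_t'),
\]
which is \eqref{opt}.

The resulting minimizer $B\subset\Z^k$ has at most $\lambda^k$ points, and two of its widths differ by at least $Q-1$. By induction, $\frac12(Q-1)^2\le V(B)\le(8+o(1))h^4$, so $Q\le(4+o(1))h^2$. Finally, \eqref{room} gives $\sum_{t<T}u_t\le(1+o(1))Q+O(h)$, and \eqref{var} follows from \eqref{sumu}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} G. Agnarsson, K. Lauria, \emph{Extremal subgraphs of the $d$-dimensional grid graph}, arXiv:1302.6517 (2013).

\bibitem{AB} R. Ahlswede, S. L. Bezrukov, \emph{Edge isoperimetric theorems for integer point arrays}, Appl. Math. Lett. 8 (1995), no. 2, 75--80.

\bibitem{BL} B. Bollob\'as, I. Leader, \emph{Edge-isoperimetric inequalities in the grid}, Combinatorica 11 (1991), 299--314.

\bibitem{CL} M. Cicalese, G. P. Leonardi, \emph{Maximal fluctuations on periodic lattices: an approach via quantitative Wulff inequalities}, Comm. Math. Phys. 375 (2020), 1931--1944.

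\bibitem{DPS2} E. Davoli, P. Piovano, U. Stefanelli, \emph{Wulff shape emergence in graphene}, Math. Models Methods Appl. Sci. 26 (2016), 2277--2310.

\bibitem{DPS} E. Davoli, P. Piovano, U. Stefanelli, \emph{Sharp $N^{3/4}$ law for the minimizers of the edge-isoperimetric problem on the triangular lattice}, J. Nonlinear Sci. 27 (2017), 627--660.

\bibitem{EFKY} D. Ellis, E. Friedgut, G. Kindler, A. Yehudayoff, \emph{Geometric stability via information theory}, Discrete Anal. (2016), arXiv:1510.00258.

\bibitem{FFK} P. Frankl, Z. F\"uredi, G. Kalai, \emph{Shadows of colored complexes}, Math. Scand. 63 (1988), 169--178.

\bibitem{Harper} L. H. Harper, \emph{Global methods for combinatorial isoperimetric problems}, Cambridge University Press, 2004.

\bibitem{MPSS} E. Mainini, P. Piovano, B. Schmidt, U. Stefanelli, \emph{$N^{3/4}$ law in the cubic lattice}, J. Stat. Phys. 176 (2019), 1480--1499.

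\bibitem{MPS} E. Mainini, P. Piovano, U. Stefanelli, \emph{Finite crystallization in the square lattice}, Nonlinearity 27 (2014), 717--737.

\bibitem{MS} E. Mainini, B. Schmidt, \emph{Maximal fluctuations around the Wulff shape for edge-isoperimetric sets in $\Z^d$: a sharp scaling law}, Comm. Math. Phys. 380 (2020), 947--971. Statements and numbering refer to arXiv:2003.01679.

\bibitem{Schmidt} B. Schmidt, \emph{Ground states of the 2D sticky disc model: fine properties and $N^{3/4}$ law for the deviation from the asymptotic Wulff shape}, J. Stat. Phys. 153 (2013), 727--738.

\end{thebibliography}

\end{document}
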